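# Exact synchronization threshold of moving oscillators at finite speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ identical oscillators carried by random walkers on a periodic three dimensional mesh. Each walker is coupled to those lying in its vision cube. Majhi and Ghosh derived a density dependent threshold for this network by assuming that the motion is much faster than the oscillator dynamics. We remove that assumption. For any step time, we prove that the transverse Lyapunov exponent converges, as $N\to\infty$, to the largest exponent of finitely many systems of the dimension of one oscillator. The upper bound is unconditional. The lower bound holds for an irreducible aperiodic walk and all but countably many coupling values, under a condition that we verify for Rössler and Landau–Stuart oscillators. In this limit the fast switching criterion is always necessary, is exact above an explicit finite speed, and fails for chaotic oscillators in a large box.

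> **Thresholds for the synchronization of mobile agents are usually found by replacing the changing network with its time average, which erases the speed of the agents from the answer. Here the speed is kept, and the threshold of a large population is determined exactly. Synchrony can be lost through the drift of single agents or through a spatial wave, and the averaged network detects only the first mechanism.**

## I. INTRODUCTION

The stability of synchrony on a static network is decided by the master stability function (MSF) [1]. On a time-varying network the Laplacians at different times do not commute in general, and this reduction is lost. The usual remedy is the fast switching theorem [2,3], recently extended to directed higher-order networks [4]. It transfers stability from the averaged network to one that switches rapidly enough.

Frasca et al. [5] applied this approach to chaotic agents in a plane. Majhi and Ghosh [6] considered agents in a box of side $L$ that see only a cube of side $r$ in their direction of motion. They obtained the critical coupling

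$$k_c=\frac{\beta_1L^3}{r^3N},\tag{1}$$

where $\beta_1$ is the first zero of the MSF. The speed does not appear in Eq. (1), although their simulations show that it matters.

Less is known at finite speed. Fujiwara et al. [7,8] showed numerically how averaging fails for phase oscillators and chaotic oscillators. Peruani et al. [9] and Uriu et al. [10] described mobile phase oscillators through mean-field equations and spatial modes, and we use the same picture. Analytical criteria beyond fast switching exist for stochastically switched maps [11], commuting Laplacians [12], and periodically switched saddle-focus oscillators in a constant-coefficient approximation [13]. To our knowledge, no threshold has been proved to be both necessary and sufficient for chaotic flows on randomly moving agents at finite speed.

In this paper we prove such a threshold for large populations in the model of Ref. [6]. The difficulty is that a Lyapunov exponent takes $t\to\infty$ at fixed $N$, whereas mean-field theory takes $N\to\infty$ first. Arbitrarily rare fluctuations can lower an exponent by a finite amount [14]. The stochastic stability theorems of Refs. [15,16] exclude this when the noise has a density, but the noise here is discrete and degenerate. We borrow from Ref. [16] the use of time blocks of logarithmic length. To join the blocks, we exchange the futures of two agents that occupy the same site.

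Sections II and III describe the motion and the network. Section IV states the results. The upper and lower bounds are proved in Secs. V and VI, and Sec. VII concludes.

## II. RANDOM WALK AND VISION SIZE

The agents move on the periodic mesh $\mathbb Z_L^3$, starting from independent uniform positions $y_i(0)$. Let $\mathcal U$ consist of the six unit vectors along the axes. Step $n$ occupies the interval $n\tau\le t<(n+1)\tau$ and proceeds as follows.

a) Agent $i$ draws a heading $u_i(n)$ uniformly from $\mathcal U$, independently of everything else.

b) During the step it sees the agents in $y_i(n)+V_{u_i(n)}$, where
$$V_u=\rho u+\{-\tfrac{r-1}2,\dots,\tfrac{r-1}2\}^3 .$$

c) At the end of the step it moves to $y_i(n+1)=y_i(n)+vu_i(n)$.

Here $v\ge1$ and $\rho\ge0$ are integers, and $r$ is odd with $3\le r<L$. The speed is $v/\tau$. The value $\rho=(r+1)/2$ gives the forward cube of Ref. [6], and $\rho=0$ gives a centered neighborhood. The probability of seeing a given other agent is $p=r^3/L^3$. The lower bound requires

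**(W)** $\gcd(2v,L)=1$,

which makes the walk irreducible and aperiodic.

For a wave vector $q\in(2\pi/L)\mathbb Z_L^3$ put

$$\chi_q(x)=\frac13\sum_{j=1}^3\cos(xq_j),\qquad S_q=\prod_{j=1}^3\frac{\sin(rq_j/2)}{r\sin(q_j/2)},$$

where a factor with $q_j=0$ equals $1$. Then $\hat V_u(q):=r^{-3}\sum_{z\in V_u}e^{\mathrm iq\cdot z}=S_qe^{\mathrm i\rho q\cdot u}$. The averages of $e^{-\mathrm ivq\cdot u}$, of $\hat V_u(q)$, and of their product over $u\in\mathcal U$ are respectively

$$\nu_q=\chi_q(v),\qquad K_q=S_q\chi_q(\rho),\qquad \theta_q=S_q\chi_q(\rho-v).\tag{2}$$

## III. MATHEMATICAL MODEL

The states $X_i\in\mathbb R^m$ obey

$$\dot X_i=F(X_i)+k\sum_{j\text{ seen by }i}E(X_j-X_i),\qquad k=\frac{\kappa}{pN},\tag{3}$$

where $F$ is smooth, $E$ is a real matrix and $\kappa>0$ is fixed. This is the scaling of Eq. (1).

Let $s(t)$ solve $\dot s=F(s)$. We draw $s(0)$, independently of the motion, from a compactly supported invariant measure of the flow that is ergodic for the time-$\tau$ map. With $A(t)=DF(s(t))$, perturbations of the synchronous state satisfy

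$$\dot\xi_i=A(t)\xi_i+k\sum_{j\text{ seen by }i}E(\xi_j-\xi_i).\tag{4}$$

Write $\xi(n)$ for the solution at time $n\tau$ and $\mathcal T(n,l)$ for its propagator from step $l$ to step $n$. We measure transverse size by

$$\|\xi\|=\frac1N\sum_i|\zeta_i|,\qquad \zeta_i=\xi_i-\frac1N\sum_j\xi_j .$$

The coupling matrix in Eq. (4) has absolute row and column sums at most $2\kappa/p$. Hence there is a constant $C_0$, independent of $N$, such that

$$e^{-C_0}\|\xi(n)\|\le\|\xi(n+1)\|\le e^{C_0}\|\xi(n)\|.\tag{5}$$

By the subadditive ergodic theorem, the transverse exponent

$$\lambda_N=\lim_{n\to\infty}\frac1{n\tau}\log\|\mathcal T(n,0)\|$$

exists almost surely. Under (W) the motion is mixing, so $\lambda_N$ is nonrandom. As in Ref. [6], its sign is the criterion for linear stability.

## IV. RESULTS

Let $\Phi_\alpha(t,t')$ be the propagator of $\dot x=(A(t)-\alpha E)x$, and let $\Phi_\alpha^{(n)}=\Phi_\alpha((n+1)\tau,n\tau)$. Its largest Lyapunov exponent is the classical MSF $\Lambda(\alpha)$, and $\lambda_F=\Lambda(0)$ is the exponent of one oscillator. Define the $m\times m$ matrices

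$$\Psi_q^{(n)}=\kappa\int_{n\tau}^{(n+1)\tau}\Phi_\kappa((n+1)\tau,t)\,E\,\Phi_{\kappa(1-K_q)}(t,n\tau)\,dt,$$

$$M_q^{(n)}=\nu_q\Phi_\kappa^{(n)}+\theta_q\Psi_q^{(n)}.\tag{6}$$

Variation of constants gives $K_q\Psi_q^{(n)}=\Phi^{(n)}_{\kappa(1-K_q)}-\Phi^{(n)}_\kappa$. Let $P(n,l)$ and $M_q(n,l)$ be the time-ordered products of $\Phi_\kappa^{(j)}$ and $M_q^{(j)}$ over $l\le j<n$. The finite speed stability function is

$$\Lambda_*(\kappa)=\max\Big\{\Lambda(\kappa),\ \max_{q\ne0}\Lambda_q(\kappa)\Big\},\qquad \Lambda_q=\lim_{n\to\infty}\frac{\log\|M_q(n,0)\|}{n\tau}.\tag{7}$$

The lower bound uses one condition on the oscillator.

**(H)** For almost every $s(0)$ and all nonzero $f,x\in\mathbb R^m$, the entire function $\alpha\mapsto f\cdot\Phi_\alpha^{(0)}x$ is not identically zero.

Appendix A verifies (H), for every $\tau$, for both $x$-coupled systems of Ref. [6].

**Theorem.** *Fix $L,r,\rho,v$ and $\tau$, and let $N\to\infty$.*

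*(i) For every $E$ and $\kappa>0$, we have $\mathbb E\,(\lambda_N-\Lambda_*(\kappa))^+\to0$.*

*(ii) Suppose that (W) holds, and that either (H) holds or $E=I$. Then, for all $\kappa>0$ outside a countable set,*
$$\lim_{N\to\infty}\lambda_N=\Lambda_*(\kappa).$$

Thus $\beta_1$ in Eq. (1) is replaced by $\inf\{\kappa:\Lambda_*(\kappa)<0\}$, which depends on the speed. For centered vision, $M_q^{(n)}=\nu_q\Phi^{(n)}_{\kappa(1-S_q)}$, so the new exponents can be read from the classical MSF:

$$\Lambda_q=\Lambda\big(\kappa(1-S_q)\big)+\tau^{-1}\log|\nu_q| .$$

The following consequences are proved in Appendix B.

**Corollary 1 (validity of fast switching).** *Always $\Lambda_*\ge\Lambda$. Under (W), put $\nu_*=\max_{q\neq0}|\nu_q|<1$ and $\Gamma=\sup\|A\|+2\kappa\|E\|$. If $\tau\le(1-\nu_*)/(3\Gamma)$, then $\Lambda_*(\kappa)=\Lambda(\kappa)$.*

In small switched networks, intermediate switching rates can stabilize synchrony when the averaged network is unstable [11,13]. Under the hypotheses of part (ii), this cannot happen for large $N$.

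**Corollary 2 (failure of fast switching).** *Let $\lambda_F>0$, and fix $r,\rho,v,\tau$ and $R$. The Lebesgue measure of $\{\kappa\in[0,R]:\Lambda_*(\kappa)\le0\}$ tends to zero as $L\to\infty$.*

Suppose that the MSF is negative only on a bounded window, as found numerically for $x$-coupled Rössler oscillators [1]. Averaging predicts this same window of $\kappa$ in every box. By Corollary 2, the measure of the true stable set shrinks to zero. This is a mobile counterpart of the size limit for static arrays [17].

**Corollary 3 (explicit formula).** *For $E=I$,*

$$\Lambda_*=\lambda_F+\max\Big\{-\kappa,\ \frac1\tau\max_{q\ne0}\log|g_q|\Big\},\qquad g_q=e^{-\kappa\tau}\Big(\nu_q+\theta_q\int_0^{\kappa\tau}e^{tK_q}dt\Big).\tag{8}$$

*Put $\ell^2=\rho^2+(r^2-1)/4$ and let $L\to\infty$ with $r,\rho,v,\tau$ fixed. At fixed $\kappa$,*

$$\Lambda_*=\lambda_F-\frac{4\pi^2D}{L^2}+O(L^{-4}),\qquad D=\frac{v^2-2\rho v(1-e^{-\kappa\tau})+\kappa\tau\ell^2}{6\tau}.\tag{9}$$

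*If $\lambda_F>0$, then $\Lambda_*$ changes sign at $\kappa=(1+o(1))\,3\lambda_FL^2/(2\pi^2\ell^2)$.*

For $E=I$ we have $\beta_1=\lambda_F$, so Eq. (1) underestimates the threshold by a factor of order $(L/r)^2$ in a large box. Moreover, $D$ is smallest at $v=\rho(1-e^{-\kappa\tau})$, so slow forward motion can hinder synchronization. An agent copies states from ahead and then carries them forward again. A different hindering effect of mobility was observed for pulse-coupled agents [18].

## V. LINEAR STABILITY ANALYSIS

Replacing $A$ by $A-\Lambda_*I$ shifts all exponents equally and preserves (H). We therefore assume $\Lambda_*=0$ in this section and the next. The constants $C,c>0$ do not depend on $N$, which is taken to be large.

Let $T=T_N\to\infty$ with $T=O(\log N)$, and put $\epsilon=N^{-1/3}$ and $W=N^{1/100}$. Let $\mathcal G$ be the event that the following hold for all $0\le l\le n\le T$.

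i) For all $y,y',u$, the fraction of agents with $y_i(l)=y$, $u_i(l)=u$ and $y_i(n)=y'$ is within $\epsilon$ of its expectation.

ii) $\|P(n,l)\|\le W$, and $\|M_q(n,l)\|\le W$ for all $q\neq0$.

We claim that $\mathbb P(\mathcal G)\to1$. By Hoeffding's inequality, i) fails with probability at most $CT^2e^{-2N\epsilon^2}$. For ii), let $Q$ be one of the products and put $f_j=h^{-1}\log^+\|Q(j+h,j)\|$. Given $\delta>0$, we have $\mathbb Ef_0<\delta$ for large $h$, since the exponent of $Q$ is nonpositive. Cutting into blocks of length $h$ and averaging over the $h$ offsets gives

$$\log\|Q(n,l)\|\le\sum_{j<T}f_j+Ch .$$

Hence $\mathbb E\max_{l,n}\log^+\|Q(n,l)\|=o(T)$, and Markov's inequality proves the claim.

Now define

$$a_q(n)=\frac1N\sum_je^{-\mathrm iq\cdot y_j(n)}\zeta_j(n),\qquad \gamma_{iq}(n)=e^{\mathrm iq\cdot y_i(n)}\hat V_{u_i(n)}(q).$$

Since $y_i(l)$ is uniform, Eq. (2) shows that on $\mathcal G$

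$$\frac1N\sum_ie^{-\mathrm iq\cdot y_i(n)}\gamma_{iq'}(l)=O(\epsilon)+\delta_{qq'}\begin{cases}K_q,&n=l,\\ \theta_q\nu_q^{\,n-l-1},&n>l.\end{cases}\tag{10}$$

Start step $n$ from the centered vector $\zeta(n)$, which is allowed because synchronous perturbations remain synchronous. Using $\mathbf 1[z\in V_u]=p\sum_q\hat V_u(q)e^{-\mathrm iq\cdot z}$, we write Eq. (4) as

$$\dot\xi_i=(A-\kappa_iE)\xi_i+\kappa E\sum_q\gamma_{iq}(n)\,\tilde a_q,\qquad \tilde a_q=\frac1N\sum_je^{-\mathrm iq\cdot y_j(n)}\xi_j .$$

Here $\kappa_i$ is $k$ times the number of agents in the cube of $i$, so $\kappa_i=\kappa+O(\epsilon)$ on $\mathcal G$. By Eq. (10),

$$\dot{\tilde a}_q=(A-\kappa(1-K_q)E)\tilde a_q+O(\epsilon\|\xi(n)\|).$$

In particular the mean $\tilde a_0$, initially zero, stays $O(\epsilon\|\xi(n)\|)$. Integrating over the step and centering again gives

$$\zeta_i(n+1)=\Phi_\kappa^{(n)}\zeta_i(n)+\sum_{q\ne0}\gamma_{iq}(n)\Psi_q^{(n)}a_q(n)+R_i(n),\tag{11}$$

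with $|R_i(n)|\le C\epsilon\,(|\zeta_i(n)|+\|\xi(n)\|)$.

**Lemma 1.** *Put $b_q(n)=N^{-1}\sum_ie^{-\mathrm iq\cdot y_i(n)}\zeta_i(0)$. On $\mathcal G$, every solution with $\|\xi(0)\|=1$ satisfies, for $n\le T$ and $q\ne0$,*

$$\|\xi(n)\|\le N^{1/25},\qquad |\zeta_i(n)-P(n,0)\zeta_i(0)|\le N^{3/4},\tag{12}$$

$$a_q(n)=P(n,0)b_q(n)+\sum_{l<n}M_q(n,l+1)\,\theta_q\Psi_q^{(l)}P(l,0)\,b_q(l)+O(N^{-1/4}).\tag{13}$$

*Proof.* Let $Z=\max_{n\le T}\|\xi(n)\|$. Iterating Eq. (11) gives

$$\zeta_i(n)=P(n,0)\zeta_i(0)+\sum_{l<n}P(n,l+1)\Big[\sum_{q'\ne0}\gamma_{iq'}(l)\Psi_{q'}^{(l)}a_{q'}(l)+R_i(l)\Big].\tag{14}$$

Multiply by $e^{-\mathrm iq\cdot y_i(n)}$ and average over $i$. By Eq. (10),

$$a_q(n)=P(n,0)b_q(n)+\sigma(n)+r(n),\qquad |r(n)|\le CTW\epsilon Z,$$

where $\sigma(n)=\sum_{l<n}\nu_q^{\,n-l-1}P(n,l+1)\theta_q\Psi_q^{(l)}a_q(l)$. This sum obeys

$$\sigma(n+1)=M_q^{(n)}\sigma(n)+\theta_q\Psi_q^{(n)}\big[P(n,0)b_q(n)+r(n)\big].$$

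Solving the recursion yields Eq. (13) with an error at most $CT^2W^2\epsilon Z$. Since $|b_q|\le1$, substitution in Eq. (14) gives

$$Z\le CT^2W^3+CT^3W^3\epsilon Z .$$

Thus $Z\le CT^2W^3\le N^{1/25}$, and the error in Eq. (13) is $O(N^{-1/4})$. Finally, $|\zeta_i(l)|\le NZ$, so the sum in Eq. (14) is at most $CTWZ(1+\epsilon N)\le N^{3/4}$. ∎

*Proof of part (i).* Take $T=\lceil B\log N\rceil$. Subadditivity, stationarity, Eq. (5) and Lemma 1 give

$$\tau\,\mathbb E\lambda_N^+\le\frac1T\,\mathbb E\log^+\|\mathcal T(T,0)\|\le\frac1{25B}+C_0\,\mathbb P(\mathcal G^c).$$

Let $N\to\infty$ and then $B\to\infty$. ∎

## VI. INSTABILITY ANALYSIS

If $E=I$, the propagator is the tensor product of $\Phi_0$ with the propagator for $m=1$, $A=0$, $E=1$. The exponents add, and the scalar problem satisfies (H). We may therefore assume (W) and (H).

We first identify the exceptional set. For each $q\neq0$, (W) lets us fix a heading $u=u(q)$ with $\sin(vq\cdot u)\ne0$. Define

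$$J_q=e^{-\mathrm ivq\cdot u}\big(\Phi_\kappa^{(0)}+\hat V_u(q)\Psi_q^{(0)}\big)-e^{\mathrm ivq\cdot u}\big(\Phi_\kappa^{(0)}+\hat V_{-u}(q)\Psi_q^{(0)}\big).$$

For each orbit, $\det J_q$ is entire in $\kappa$ and nonzero at $\kappa=0$. We exclude those $\kappa$ for which some $J_q$ is singular with positive probability.

These values are countable. Otherwise, for some $q$ and $\delta>0$, infinitely many $\kappa$ in a bounded interval would have $\mathbb P(\det J_q=0)\ge\delta$. Some orbit would belong to infinitely many of these events, and its determinant would vanish identically.

Let $\mathcal F_n$ be generated by $s(0)$, the initial positions, and the headings before step $n$. Put $p_0=6^{-6}/2$. The next lemma says that any perturbation has a fixed chance of growing at the maximal rate, up to a power of $N$.

**Lemma 2.** *For each $\eta>0$ there is an integer $d$ with the following property. Let $T\to\infty$ with $T=O(\log N)$. For every $\mathcal F_n$-measurable $\xi(n)$ with $\|\xi(n)\|>0$ and every $B\in\mathcal F_n$,*

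$$\mathbb P\big(B,\ \|\xi(n+T)\|\ge N^{-d-4}\|\xi(n)\|\big)\ge p_0\mathbb P(B)-\eta-o(1),$$

*where $o(1)$ is uniform in $n$, $\xi(n)$ and $B$.*

*Proof.* The orbit and the positions are stationary, and future headings are independent of the past. Each statement below may therefore be proved at time $0$ and applied at a later time. In Steps 1–3, $i\ne j$ is an $\mathcal F_0$-measurable pair of agents that share a site on the event $B$. The dipole $\Delta(x)$ is the vector with $\xi_i=x$, $\xi_j=-x$ and all other entries zero.

**Step 1: some dipole grows.** Put $\Theta=\max_{|z|=1}\|\mathcal T(T,0)\Delta(z)\|$. We show that

$$\mathbb P(B,\ \Theta\ge N^{-2})\ge\tfrac1{36}\mathbb P(B)-o(1).\tag{15}$$

Suppose first that $\Lambda(\kappa)=0$. With probability tending to one, some unit $z$ has $|P(T,0)z|\ge1/W$. Since $\|\Delta(z)\|=2/N$, Eq. (12) gives $|\zeta_i(T)|\ge1/W-2N^{-1/4}$ on $\mathcal G$. Hence $\Theta\ge N^{-2}$.

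Otherwise $\Lambda(\kappa)<0=\Lambda_q$ for some $q\neq0$. Telescoping gives

$$M_q(T,1)P(1,0)=\nu_q^{T-1}P(T,0)+\sum_{l=1}^{T-1}\nu_q^{\,l-1}M_q(T,l+1)\theta_q\Psi_q^{(l)}P(l,0).$$

With probability tending to one, the left side has norm at least $\max\{1/W,\,2\|P(T,0)\|\}$. Then there are $l\in[1,T-1]$ and a unit $z$, depending only on $s(0)$, such that

$$|M_q(T,l+1)\theta_q\Psi_q^{(l)}P(l,0)z|\ge\frac1{2WT}.$$

With conditional probability $1/18$, the headings of $i$ at steps $l-1$ and $l$ are $u(q)$ and $-u(q)$ in some order. Interchanging these two headings preserves probability and changes only the position $y_i(l)$. For the initial vector $\Delta(z)$, it changes $b_q(l)$ by a multiple of $z$ of modulus $2|\sin(vq\cdot u)|/N$, and leaves the other $b_q(n)$ unchanged.

Both realizations lie in $\mathcal G$, except with probability $o(1)$. By Eq. (13), their values of $a_q(T)$ then differ by at least

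$$\frac c{NWT}-O(N^{-5/4})\ge2N^{-2}.$$

Since $|a_q|\le\|\xi\|$, one of the two has $\Theta\ge N^{-2}$. This proves Eq. (15).

**Step 2: every dipole grows.** We show that, for every $\mathcal F_0$-measurable unit vector $x$,

$$\mathbb P\big(B,\ \|\mathcal T(T,0)\Delta(x)\|\ge cN^{-d-3}\big)\ge6^{-6}\mathbb P(B)-\eta-o(1).\tag{16}$$

By (H) and compactness of the unit sphere, we can choose $d$ so that, with probability at least $1-\eta$,

$$\min_{|f|=|z|=1}\ \max_{0\le h\le d}\big|\partial_\alpha^h\,(f\cdot\Phi_\alpha^{(1)}z)\big|_{\alpha=\kappa}\ge1/d.\tag{17}$$

Let $H$ be the event that $i$ and $j$ both choose $u_*=(1,0,0)$ at steps $0$ and $1$. Its conditional probability is $6^{-4}$. On $H$ the two entries of the dipole cancel in every vision cube, so

$$\mathcal T(2,0)\Delta(x)=\Delta\big(\Phi^{(1)}_{\kappa'}x'\big).$$

Here $x'$ is $\mathcal F_0$-measurable with $|x'|\ge c$, and $\kappa'/k$ is the number of agents in the common cube of $i$ and $j$ at time $1$.

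Condition on $\mathcal F_0$, on $H$, on all headings from step $2$ onward, and on the *unordered* pair of the first two headings of every other agent. This determines the positions at time $2$, and hence the linear map $z\mapsto\mathcal T(T,2)\Delta(z)$. Call its norm $\Theta'$. Pulling back a norming functional at a maximizing vector gives a unit $f$ with

$$\|\mathcal T(T,2)\Delta(z)\|\ge\Theta'|f\cdot z|\quad\text{for all }z.$$

The orders of the pairs remain independent and uniform. By (W) and $r<L$, the common cube is not invariant under translation by $2vu_*$. So there is a site $y$ for which exactly one of $y\pm vu_*$ lies in the cube. Except with probability $o(1)$, at least $cN$ agents start at $y$ with the pair $\{u_*,-u_*\}$. Therefore $\kappa'/k$ is a constant plus a fair binomial variable with at least $cN$ trials. Each of its values has conditional probability $O(N^{-1/2})$.

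Put $\varphi(\alpha)=f\cdot\Phi_\alpha^{(1)}x'/|x'|$. Under Eq. (17), at most $d$ multiples $\alpha$ of $k$ satisfy both $|\alpha-\kappa|\le C\epsilon$ and $|\varphi(\alpha)|<N^{-d-1}$. Indeed, $d+1$ such points would have divided differences $O(1/N)$ of every order $h\le d$. These differences equal $\varphi^{(h)}(\kappa)/h!+O(\epsilon)$, contradicting Eq. (17).

On $\mathcal G$ we have $|\kappa'-\kappa|\le C\epsilon$. Hence $|\varphi(\kappa')|\ge N^{-d-1}$ on $B\cap H$, outside a set of probability $\eta+o(1)$. Step 1, applied at time $2$ to $B\cap H$, gives $\Theta'\ge N^{-2}$ on a subset of probability at least $6^{-6}\mathbb P(B)-o(1)$. This proves Eq. (16).

**Step 3: exchange of futures.** Let $\xi$ be $\mathcal F_0$-measurable, with $x=\xi_i-\xi_j$ and $|x|\ge N^{-1/10}$ on $B$. Exchange all future headings of $i$ and $j$. This preserves probability.

Since the agents share a site, the exchange replaces $\mathcal T$ by $\Pi\mathcal T\Pi$, where $\Pi$ transposes their labels. Also $\xi-\Pi\xi=\Delta(x)$, so

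$$\|\mathcal T(T,0)\Delta(x)\|\le\|\mathcal T(T,0)\xi\|+\|\Pi\mathcal T(T,0)\Pi\xi\|.$$

Restricted to $B$, the two terms on the right have the same distribution. Equation (16) therefore gives

$$\mathbb P\big(B,\ \|\xi(T)\|\ge N^{-d-4}\big)\ge p_0\mathbb P(B)-\eta/2-o(1).\tag{18}$$

**Step 4: finding the pair.** Normalize $\|\xi(0)\|=1$. Let $B_0\subset B$ be the event that two agents on one site differ by at least $N^{-1/10}$ at time $0$.

On $(B\setminus B_0)\cap\mathcal G$, the vector $\zeta(0)$ is bounded and is constant on each site up to $N^{-1/10}$. The site occupations are uniform up to $O(\epsilon)$, so Fourier inversion gives

$$\zeta_i(0)=\sum_{q\neq0}e^{\mathrm iq\cdot y_i(0)}a_q(0)+O(N^{-1/10}).$$

Thus $|a_q(0)|\ge c$ for some $q\ne0$. At every site, compare two agents that arrive at time $1$ with headings $u(q)$ and $-u(q)$. By Eq. (11), their difference is, up to $O(N^{-1/10})$, a function of the site whose $q$th Fourier coefficient is $J_qa_q(0)$.

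Since $\kappa$ is not exceptional, all $\|J_q^{-1}\|\le\log N$ with probability tending to one. At some site the difference is then at least $c/\log N$, which exceeds $N^{-1/10}$.

Let $B_1\subset B\setminus B_0$ be the event that such a pair exists at time $1$. We have shown that $\mathbb P(B_0)+\mathbb P(B_1)\ge\mathbb P(B)-o(1)$. Apply Eq. (18) to $B_0$ at time $0$ and to $B_1$ at time $1$, and add the two bounds. ∎

*Proof of part (ii).* Fix $\delta,\eta>0$ and an integer $J$, and take $d$ from Lemma 2. Define $T_0=0$ and

$$T_{a+1}=T_a+\big\lceil\delta^{-1}\big(C_0T_a+(d+4)\log N\big)\big\rceil,\qquad 0\le a<J.$$

Each increment is of order $\log N$. Take a solution with a deterministic nonsynchronous initial value, and put $h(n)=\log\|\xi(n)\|$. Call $n$ *bad* if

$$h(n+t)-h(n)<-\delta t\quad\text{for all }1\le t\le T_J .$$

Suppose that the growth event of Lemma 2 occurs between $n+T_a$ and $n+T_{a+1}$. By Eq. (5),

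$$h(n+T_{a+1})-h(n)\ge-C_0T_a-(d+4)\log N\ge-\delta T_{a+1},$$

so $n$ is not bad. Thus a bad time requires $J$ successive failures. Applying Lemma 2 with $B$ the event that all earlier attempts failed, we obtain, uniformly in $n$,

$$\mathbb P(n\text{ is bad})\le(1-p_0)^J+\eta/p_0+o(1).$$

We finish with the covering argument of Katznelson and Weiss [19]. From a bad time, advance one step and lose at most $C_0$. From any other time, advance $t\le T_J$ steps and lose at most $\delta t$. This gives

$$h(n)-h(0)\ge-\delta n-C_0\,\#\{\text{bad times before }n\}-O(T_J).$$

Take expectations, divide by $n$, and let $n\to\infty$ and then $N\to\infty$:

$$\liminf_{N\to\infty}\tau\lambda_N\ge-\delta-C_0\big[(1-p_0)^J+\eta/p_0\big].$$

Since $\delta$, $\eta$ and $J$ are arbitrary, the lower limit is nonnegative. Together with part (i), this proves $\lambda_N\to0=\Lambda_*$. ∎

## VII. CONCLUSION

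We have determined the large population threshold of moving oscillators without separating the time scales of motion and oscillation. It is governed by Eq. (7), which adds one exponent per spatial mode to the classical MSF. The formula recovers the density law (1) above a finite speed and gives its replacement at lower speeds.

The result has three limitations. First, it concerns $N\to\infty$ on a fixed mesh and gives no rate, so it does not predict the sparse $N=100$ simulations of Ref. [6]. Second, the lower bound excludes countably many couplings and requires (W). On a mesh of even side, such as $L=300$, only the upper bound is proved. Third, the result concerns linear stability and gives no estimate of basin volumes.

## APPENDIX A: CONFIRMATION OF CONDITION (H)

Let $E=w_0w_0^{\mathsf T}$, where $w_0=\tilde w_0$ is the first coordinate vector. Define the controllability and observability vectors of Silverman and Meadows [20] by

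$$w_{n+1}=Aw_n-\dot w_n,\qquad \tilde w_{n+1}=A^{\mathsf T}\tilde w_n+\dot{\tilde w}_n .$$

We claim that the property in (H) holds for an orbit if $w_0,\dots,w_{m-1}$ span $\mathbb R^m$ at $t=\tau$ and $\tilde w_0,\dots,\tilde w_{m-1}$ span it at $t=0$.

Put $Q=I-E$ and let $\beta\to+\infty$. The matrix $X=e^{-\beta\tau}\Phi_{-\beta}(\tau,0)$ is the propagator of $A-\beta Q$. Since $Q$ is an orthogonal projection, these propagators are uniformly bounded on $[0,\tau]$. The sum of any two eigenvalues of $Q$ is at least $1$, so the second exterior power satisfies $\|\wedge^2X\|\le Ce^{-\beta\tau}$.

Define $Y_0=w_0$, $\varrho_n=w_0\cdot AY_n$ and

$$Y_{n+1}=AY_n-\dot Y_n-\sum_{j=0}^n\varrho_jY_{n-j}.$$

By induction, $QY_n=Y_n$ for $n\ge1$, and $Y_n-w_n$ is a combination of $w_0,\dots,w_{n-1}$ with smooth coefficients. The sums $Y=\sum_{n\le m}\beta^{-n}Y_n$ and $\varrho=\sum_{n\le m}\beta^{-n}\varrho_n$ satisfy

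$$\dot Y=(A-\beta Q-\varrho)Y+O(\beta^{-m}).$$

Therefore $XY(0)=e^{\int_0^\tau\varrho\,dt}\,Y(\tau)+O(\beta^{-m})$. For $f\ne0$, the spanning assumption gives $|f\cdot XY(0)|\ge c\beta^{1-m}$. The same construction for the transposed, time-reversed system gives a bounded vector $\tilde Y$ with $|\tilde Y\cdot Xx|\ge c\beta^{1-m}$ for $x\neq0$.

If $f\cdot Xx$ vanished identically, the bound on $\wedge^2X$ would give

$$c^2\beta^{2-2m}\le|f\cdot XY(0)|\,|\tilde Y\cdot Xx|\le Ce^{-\beta\tau}.$$

This is impossible for large $\beta$, which proves the claim.

**Rössler oscillators.** For $F=(-y-z,\ x+ay,\ b+z(x-c))$,

$$w_1=(0,1,z),\qquad w_2=(-1-z,\ a,\ -b),$$
$$\tilde w_1=(0,-1,-1),\qquad \tilde w_2=(-1-z,\ -a,\ c-x).$$

The two determinants are $-(b+az)$ and $x-a-c$, and both are analytic in time. If the first vanishes identically along an orbit, then $\dot z=0$ forces the second to do so. If the second vanishes identically, then $y+z=0$, and so $0=\dot y+\dot z=a+b+c$. This is false for positive parameters. The zeros are therefore isolated on every orbit and have measure zero for any invariant measure of the flow. Hence (H) holds.

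**Landau–Stuart oscillators.** For $F=\big((1-x^2-y^2)x-\omega y,\ (1-x^2-y^2)y+\omega x\big)$, the determinants are $\omega-2xy$ and $-\omega-2xy$. On the limit cycle $|2xy|\le1$, so (H) holds for $\omega>1$. This includes the value $\omega=10$ of Ref. [6].

## APPENDIX B: PROOFS OF THE COROLLARIES

**Corollary 1.** The inequality $\Lambda_*\ge\Lambda$ is part of Eq. (7). Since $|K_q|,|\theta_q|\le1$, Eq. (6) gives

$$\|M_q^{(n)}\|\le e^{\Gamma\tau}(\nu_*+\Gamma\tau)\le e^{\Gamma\tau}(1-2\Gamma\tau)\le e^{-\Gamma\tau}.$$

Hence $\Lambda_q\le-\Gamma\le\Lambda(\kappa)$. ∎

**Corollary 2.** Take $q=(2\pi/L,0,0)$ and allow complex $\kappa$. The function $\Lambda_q(\kappa)$ is subharmonic, being the decreasing limit of $(2^n\tau)^{-1}\mathbb E\log\|M_q(2^n,0)\|$ (see Ref. [21]).

As $L\to\infty$, the numbers $\nu_q,K_q,\theta_q$ tend to $1$. Thus $M_q^{(n)}\to\Phi_0^{(n)}$, uniformly over orbits and over $|\kappa|\le2R$. Bounding the exponent by a product of fixed large length shows that $\Lambda_q\le\lambda_F+\delta_L$ on this disc, with $\delta_L\to0$. The function $\psi=\lambda_F+\delta_L-\Lambda_q$ is therefore nonnegative and superharmonic there, and

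$$\psi(0)=\delta_L-\tau^{-1}\log\nu_q\to0 .$$

Every nonnegative superharmonic function on this disc satisfies $\int_0^R\psi\,d\kappa\le C\psi(0)$. By the Riesz decomposition, it suffices to check positive harmonic functions and Green functions. Harnack's inequality handles the former, and also the latter when the pole lies outside $|\kappa|\le3R/2$. For the remaining poles, the Green function is uniformly integrable on $[0,R]$ and bounded below at $0$.

Since $\Lambda_*\le0$ implies $\psi\ge\lambda_F$, Markov's inequality completes the proof. ∎

**Corollary 3.** For $E=I$ we have $\Phi_\alpha^{(n)}=e^{-\alpha\tau}\Phi_0^{(n)}$. Hence $M_q^{(n)}=g_q\Phi_0^{(n)}$, which is Eq. (8).

Represent $q$ in $[-\pi,\pi]^3$. Then $|S_q|<1$ for $q\ne0$, and

$$|K_q|\le|S_q|,\qquad |g_q|\le e^{-\kappa\tau(1-|S_q|)} .$$

Thus only small $q$ matter as $L\to\infty$. Up to $O(|q|^4)$,

$$\nu_q=1-\frac{v^2|q|^2}6,\qquad K_q=1-\frac{\ell^2|q|^2}6,\qquad \frac{\theta_q}{K_q}=1-\frac{(v^2-2\rho v)|q|^2}6 .$$

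Substitution in

$$g_q=e^{-\kappa\tau}\nu_q+\frac{\theta_q}{K_q}\big(e^{-\kappa\tau(1-K_q)}-e^{-\kappa\tau}\big)\tag{19}$$

gives $g_q=1-\tau D|q|^2+O(|q|^4)$. We have $D>0$, because $(1-e^{-\kappa\tau})^2<\kappa\tau$ and $\rho<\ell$. The smallest nonzero $|q|$ is $2\pi/L$, and Eq. (9) follows.

Finally, let $K_*=\max_{q\neq0}K_q=1-2\pi^2\ell^2/(3L^2)+O(L^{-4})$. Equation (8) gives $|g_q|\le K_*^{-1}e^{-\kappa\tau(1-K_*)}$ for all $q\ne0$. At a wave vector attaining $K_*$, Eq. (19) gives

$$g_q\ge\min\{\nu_q,\theta_q/K_q\}\,e^{-\kappa\tau(1-K_*)} .$$

Both prefactors tend to $1$ and do not depend on $\kappa$. Hence $\Lambda_*=\lambda_F-\kappa(1-K_*)+o(1)$ uniformly in $\kappa\ge0$, which locates the change of sign. ∎
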